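# Perturbation of singular equilibria of two-component systems: the universal hydrodynamic limit for all $\gamma$ and all $\beta<1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional lattice gases with two conserved quantities near a non-hyperbolic boundary point $(\rho,u)=(0,0)$ of their Euler equations. Tóth and Valkó proved that perturbations of size $(n^{-2\beta},n^{-\beta})$ of this equilibrium follow, on the time scale $n^{1+\beta}$, the smooth solutions of
$$\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_tu+\partial_x(\rho+\gamma u^2)=0 .$$
Their theorem requires $\gamma>1$ and $\beta<1/14$. We remove the restriction on $\gamma$. Under an arithmetic condition, satisfied by all their examples, we also reach every $\beta<1/2$. The error bound is polynomial, and neither a gradient condition nor a logarithmic Sobolev inequality is assumed of the model. As in their work, the reversible part of the dynamics is speeded up.

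We use the relative entropy method. Large block averages are controlled by a pathwise entropy inequality on random intervals. This takes the place of the special Lax entropy which was responsible for the condition $\gamma>1$.

## 1 Introduction

### 1.1 The PDE and what is known about its derivation

Our subject is the system
$$\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_tu+\partial_x(\rho+\gamma u^2)=0, \tag{1.1}$$
with $\rho\ge0$ and a real parameter $\gamma$. It models a population of density $\rho$ which builds a surface of slope $-u$ and slides down on it. Three values of the parameter have a history of their own.

- $\gamma=0$ is the deposition equation of Tóth and Werner [14], connected with the true self-repelling motion.
- $\gamma=1/2$ is the shallow water system.
- $\gamma=1$ is Leroux's system, derived under Eulerian scaling by Fritz and Tóth [3].

Tóth and Valkó [13] discovered that (1.1) is universal: it governs small perturbations of a singular equilibrium in a large class of particle systems. Their generator is $n^{1+\beta}(L+n^\delta K)$ with $K$ reversible, and they assume
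$$\gamma>1,\qquad 2\delta-8\beta>1,\qquad \delta+3\beta<1. \tag{1.2}$$
This forces $\beta<1/14$. They note that one particular model with $\gamma=1$ can also be treated, and they name $0<\beta<1/2$ as the range to be hoped for. We know of no later improvement of their theorem.

More is known at regular equilibria, where the limit is Burgers' equation. Seppäläinen [11] reached $\beta<1/2$ for Hammersley's process. Relative entropy gave $\beta<1/5$ for general classes with one or two conservation laws [12, 15], and $\beta<1/3$ for generalized exclusion [17]. See [5] for the weakly asymmetric case. None of these works meets the difficulty of the singular point, which is that the flux $\rho u$ is not dominated by the entropy $\rho\log\rho+u^2/2$.

We derive (1.1) for
$$\gamma\in\mathbb R,\qquad 0<\beta<1/2,\qquad \beta<\delta<1-\beta,$$
under the arithmetic condition (J) below. If (J) fails, a spectral gap bound gives the result for all $\gamma$ and $10\beta<\delta<1-\beta$. This second statement already contains the theorem of [13].

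The frame of the proof is Yau's method [18]. From [13] we take the insight that the particle current has to be controlled by a cancellation in time, with the entropy dissipation absorbing the errors. Our cancellation is obtained differently. Around each site we choose an interval which maximizes information content minus a multiple of length. Maximality makes the configuration tame at the ends of the interval, so little entropy can enter, and this limits the current through the middle.

Several ingredients have antecedents. The choice of interval is modelled on maximal function truncation, as in Acerbi and Fusco [1]. Entropy balances for marginals on intervals come from the work of Jensen and Varadhan [16]; see also Kosygina [9]. Our replacement lemma is a dilute variant of the second order Boltzmann–Gibbs principle of Gonçalves and Jara [4] and of the estimates of Jara and Menezes [6].

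### 1.2 The structure of the paper

Section 2 describes the models and Section 3 states the result. Section 4 contains the standard entropy computation. In Section 5 we introduce the cutoff functional and reduce the theorem to two propositions. Section 6 lists the tools. The two propositions are proved in Sections 7 and 8, and the tools in Section 9.

## 2 Microscopic models

### 2.1 State space, conserved quantities

Configurations $\omega=(\omega_z)$ live on $\mathbb Z/n\mathbb Z$. The spins belong to a finite set $\Omega$ with a strictly positive probability measure $\pi$. The conserved quantities are $\eta:\Omega\to\{0,1,2,\dots\}$ and $\zeta$, which takes values in $v_0\mathbb Z$ or in $v_0(\mathbb Z+\frac12)$. An involution $R$ of $\Omega$ preserves $\pi$ and $\eta$ and changes the sign of $\zeta$.

States with $\eta=0$ are called *holes*, the others *particle states*. We assume that $\eta$ takes the values $0$ and $1$, and write $\pi^0,\pi^1$ for $\pi$ conditioned on these values. We assume that $\zeta$ is not constant on the holes and normalize its variance under $\pi^0$ to be $1$.

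The *canonical measures* are the products of $\pi_{\tau,\theta}(a)\propto\pi(a)e^{\tau\eta(a)+\theta\zeta(a)}$. We write $\pi_{\rho,u}$ when they are parametrized by the means of $\eta$ and $\zeta$. A *fiber* is the set of configurations on a segment with prescribed sums of $\eta$ and $\zeta$. Conditioning on a fiber gives a *microcanonical measure*.

### 2.2 Rate functions, infinitesimal generators

Neighbouring spins jump from $(a,b)$ to $(a',b')$. The rates $r(a,b;a',b')$ and $s(a,b;a',b')$ define generators $L=\sum_zL_z$ and $K=\sum_zK_z$, where $z$ stands for the bond $(z,z+1)$. We label the conditions as in [13].

**(A)** Both kinds of jumps conserve the sums of $\eta$ and $\zeta$.

**(B)** On every segment, the $s$-jumps connect any two configurations of the same fiber.

**(C)** $r(Rb,Ra;Rb',Ra')=r(a,b;a',b')$, and likewise for $s$.

**(D)** $Q(a,b)+Q(b,c)+Q(c,a)=0$, where
$$Q(a,b)=\sum_{a',b'}\Big(\frac{\pi(a')\pi(b')}{\pi(a)\pi(b)}\,r(a',b';a,b)-r(a,b;a',b')\Big).$$

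**(E)** The rates $s$ satisfy detailed balance for $\pi\otimes\pi$.

By (C) and (D) there is a function $\Lambda$ on $\Omega$ with
$$Q(a,b)=\Lambda(b)-\Lambda(a),\qquad \Lambda\circ R=-\Lambda. \tag{2.1}$$
In particular the canonical measures are stationary. We shall need *one* of the following two conditions.

**(I′)** *Spectral gap.* On each fiber of a segment of $j$ sites the gap of $K$ is at least $cj^{-2}$, with a fixed $c>0$.

**(J)** *Aperiodicity.* If an integer combination of the vectors $(\eta(a)-\eta(b),\zeta(a)-\zeta(b))$ has first coordinate zero, then it is an integer combination of such vectors with $a,b$ holes.

Condition (J) holds whenever $\zeta$ takes two adjacent lattice values on holes. This covers all two-lane models of [13]. It also holds for their $\{-1,0,+1\}$-model, where the vectors are generated by $(0,2)$ and $(1,1)$.

### 2.3 Fluxes

For $g:\Omega\to\mathbb R$ let $J_g(a,b)=\sum_{a',b'}r(a,b;a',b')(g(a')-g(a))$. By (2.1),
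$$J_g(a,b)-(\Lambda(b)-\Lambda(a))g(a)\quad\text{has mean zero under every canonical measure.}\tag{2.2}$$
The microscopic fluxes are $\psi=-J_\eta$ and $\phi=-J_\zeta$. With $\psi_z=\psi(\omega_z,\omega_{z+1})$ we have $L\eta_z=\psi_{z-1}-\psi_z$, and similarly for $\zeta$. The fluxes $\psi^s,\phi^s$ are defined in the same way from $s$. The canonical means $\Psi(\rho,u)$ of $\psi$ and $\Phi(\rho,u)$ of $\phi$ are odd and even in $u$, respectively.

## 3 Low density asymptotics and the main result

### 3.1 The macroscopic fluxes near the singular point

The map $(e^\tau,\theta)\mapsto(\rho,u)$ is analytic and invertible near the origin. Hence $\pi_{\rho,u}$ is analytic there, with $\pi_{0,0}=\pi^0$. We assume the nondegeneracy condition of [13], in normalized form:

**(G)** $\Psi_{\rho u}(0,0)=1$.

By (2.2), $\Psi$ and $\Phi$ are the derivatives of the mean of $\Lambda$ in $\tau$ and $\theta$. Thus $\partial_\theta\Psi=\partial_\tau\Phi$, which gives $\Phi_\rho(0,0)=1$. Put $\gamma=\frac12\Phi_{uu}(0,0)$.

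Every real $\gamma$ occurs. For instance, take the two-lane model on $\Omega=\{0,1\}\times\{-1,1\}$ with $\pi$ uniform. Let $K$ exchange the $\eta$'s, and separately the $\zeta$'s, at rate one. Let $L$ perform these exchanges at the respective rates
$$1+\tfrac14(\eta_1-\eta_2)(\zeta_1+\zeta_2),\qquad 1+|\gamma|+\tfrac14(\zeta_1-\zeta_2)(\eta_1+\eta_2-2\gamma).$$
Then (A)–(E), (G) and (J) hold, with $\Lambda=(\eta-\gamma)\zeta$, $\Psi=\rho(1-\rho)u$ and $\Phi=(\rho-\gamma)(1-u^2)$.

### 3.2 The main result

Let $\mu_t$ be the law at time $t$ of the process with generator $G=n^{1+\beta}(L+n^\delta K)$. Let $(\rho,u)$ be a $C^\infty$ solution of (1.1) on $[0,T]\times\mathbb R/\mathbb Z$ with $\rho(0,\cdot)>0$. By the first equation $\rho$ stays positive. The local equilibrium measure is
$$\nu_t=\prod_z\pi_{n^{-2\beta}\rho(t,z/n),\;n^{-\beta}u(t,z/n)} .$$

**Theorem 1.** *Assume (A)–(E) and (G), with arbitrary $\gamma\in\mathbb R$. Let $0<\beta<1/2$ and suppose that either*

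*(i) (J) holds and $\beta<\delta<1-\beta$, or*

*(ii) (I′) holds and $10\beta<\delta<1-\beta$.*

*Then there are $C,n_0<\infty$ and $c>0$ such that for all $n\ge n_0$ and every initial law $\mu_0$*
$$\sup_{t\le T}H(\mu_t|\nu_t)\le C\big(H(\mu_0|\nu_0)+n^{1-2\beta-c}\big).$$

**Corollary 1.** *If $H(\mu_0|\nu_0)=o(n^{1-2\beta})$, then the same holds at time $t$, uniformly in $t\le T$. For continuous $g$ we then have, in probability,*
$$n^{2\beta-1}\sum_zg(\tfrac zn)\eta_z(t)\to\int g\rho(t,\cdot),\qquad n^{\beta-1}\sum_zg(\tfrac zn)\zeta_z(t)\to\int gu(t,\cdot).$$

Indeed, a fixed deviation has $\nu_t$-probability at most $\exp(-c'n^{1-2\beta})$, so the entropy inequality applies.

**Remarks.**

(1) The hypotheses of [13, Theorem 1] fall under (ii). The logarithmic Sobolev inequality assumed there implies (B) and (I′), and (1.2) implies $11\beta<\delta<1-\beta$. That $\eta$ takes the value $1$ is used there tacitly, through $e^\tau\asymp\rho$. We do not need the gradient condition (F) or the nondegeneracy condition (H) of [13].

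(2) The range of $\beta$ in (i) cannot be enlarged: for $\beta\ge1/2$ the expected number of particles is bounded and the law of large numbers fails. At $\delta=1-\beta$ the generator $K$ runs at the diffusive speed $n^2$, and one expects viscous terms in the limit.

(3) We prove nothing for $\delta\le\beta$, or after the appearance of shocks.

## 4 Notation and preparatory computations

### 4.1 Notation

Put
$$\alpha=n^{-\beta},\qquad\sigma=n^\delta,\qquad N=n\alpha^2,\qquad W=\lceil\sigma/\alpha\rceil,\qquad B=W\alpha^2 .$$
Then $G=N\alpha^{-3}(L+\sigma K)$, and $\beta<\delta<1-\beta$ means $1\ll B\ll N$. Fix $\varepsilon>0$ so small that for large $n$
$$n^{10\varepsilon}\le\min(1/\alpha,\ n/W,\ B),\qquad\text{and in case (ii) also}\quad n^{10\varepsilon}\le\alpha^9B.$$
Throughout, $n$ is large. Constants, including those hidden in $\lesssim$, may depend on the model, the exponents and the solution. Dependence on the parameters $M$ and $\vartheta$ introduced later is shown by subscripts. We write $\operatorname{Av}_z=n^{-1}\sum_z$.

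The reference measure $\Pi$ is the product of $\pi_*=\pi_{\alpha^2,0}$. Let $f_t=d\mu_t/d\Pi$, and let $f_{t,I}$ be the density of the marginal on an arc $I$. Put
$$h(t)=\frac{H(\mu_t|\nu_t)}N,\qquad h^*(t)=\sup_{t'\le t}h(t'),\qquad S(t)=\frac{H(\mu_0|\Pi)-H(\mu_t|\Pi)}N .$$
The Hellinger distance is $\operatorname{dist}(p,p')=\|\sqrt p-\sqrt{p'}\|_2$. Its square is convex and at most $H(p|p')$.

For a law $q$ with density $g$ let
$$D_z(q)=-\mathbf E_\Pi(\sqrt g\,K_z\sqrt g),\qquad \mathcal D(q)=\sigma\alpha^{-3}\sum_zD_z(q).$$
The usual entropy production bound [8] reads $2\int_0^t\mathcal D(\mu_{t'})\,dt'\le S(t)$.

The value $D_z(q)$ does not depend on which canonical measure serves as reference. Taking marginals does not increase it, and conditioning on spins off the bond preserves it on average. We also use three elementary facts.

**(D1)** If $q^z$ is the image of $q$ under the exchange of $\omega_z$ and $\omega_{z+1}$, then $\operatorname{dist}^2(q,q^z)\lesssim D_z(q)$. The marginal on the bond satisfies $q(a,b)\lesssim q(a',b')+D_z(q)$ for pairs in the same fiber.

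**(D2)** If $F$ depends on a segment of bounded length and has mean zero under all canonical measures, then $|\mathbf E_qF|\lesssim\|F\|_\infty(\sum D_z(q))^{1/2}$, the sum being over that segment.

**(D3)** For $g:\Omega\to\mathbb R$ and $(a,b)=(\omega_z,\omega_{z+1})$,
$$\Big|\mathbf E_q\sum_{a',b'}s(a,b;a',b')(g(a')-g(a))\Big|^2\lesssim D_z(q)\,\mathbf E_q\sum_{a',b'}s(a,b;a',b')(g(a')-g(a))^2 .$$

For (D1) and (D2), join the configurations of a fiber by paths of bounded length, using (B). In (D2) the function $F$ has mean zero on each fiber. Fact (D3) follows from (E) and Cauchy–Schwarz. In particular
$$|\mathbf E_q\psi^s_z|^2\lesssim D_z(q)\,\mathbf E_q(\eta_z+\eta_{z+1}),\qquad|\mathbf E_q\phi^s_z|^2\lesssim D_z(q). \tag{4.1}$$

### 4.2 Blocks

Let $l$ be a power of two of order $n^{3\varepsilon}\alpha^{-2}$ in case (i), and of order $n^{3\varepsilon}\alpha^{-6}$ in case (ii). Then $l\ll W$. Block lengths $j$ are powers of two. Let $\Delta^j_i(z)=[z+(i-1)j,\,z+ij)$, and let $m(\Delta)$ be the empirical distribution of the spins in $\Delta$. Define the *amplitudes*
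$$A_j(z)=\alpha+\max_{1\le i\le k_0}\operatorname{dist}\big(m(\Delta_i^j(z)),\pi_*\big),\qquad A=A_l,$$
$$\Gamma_z=\alpha^{-1}\max\Big\{A_j(z):\ j\le l,\ A_j(z)\ge C_*\sqrt{\log n/j}\Big\}.$$
The integer $k_0\ge2$ and the large constant $C_*$ depend only on the model and are fixed in Section 9. Thus $\Gamma_z$ records the largest amplitude above the level of equilibrium noise. The scale $j=l$ always qualifies, so $1\le A/\alpha\le\Gamma\lesssim1/\alpha$.

In the blocks entering $A_j$ we have $|m(a)-\pi^0(a)|\lesssim A_j$ for holes and $m(a)\lesssim A_j^2$ for particle states.

Let $\hat\eta_z,\hat\zeta_z$ be the averages of $\eta,\zeta$ over $\Delta^l_1(z)$, and let $\check\zeta_z$ be the average of $\zeta$ over $\Delta_2^l(z)$. For a large constant $M$ put
$$X_z=\alpha^{-3}\big(\psi_z-\hat\eta_z\check\zeta_z\mathbf 1\{A(z)\le M\alpha\}\big).$$
Finally, $\bar X_x$ and $\bar\eta_x$ are the averages of $X_z$ and of $\eta_z+\eta_{z+1}$ over the *window* $(x,x+W]$.

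### 4.3 Reduction to bounded densities

Any two one-site marginals of $\Pi$ and the $\nu_t$ are at $\chi^2$-distance $O(\alpha^2)$. By the entropy inequality, $H(\mu|\nu')\le2H(\mu|\nu)+CN$ for any two measures $\nu,\nu'$ of this family. Since $H(\mu_t|\Pi)$ decreases,
$$H(\mu_t|\nu_t)\le4H(\mu_0|\nu_0)+CN. \tag{4.2}$$
So we may suppose that $H_0:=H(\mu_0|\nu_0)\le N/4$.

For large $C_0$, the set where $f_0>\frac12e^{C_0N}$ or $\sum\eta_z>C_0N$ has $\nu_0$-measure at most $e^{-N}$, by the Markov and Cauchy–Schwarz inequalities. Its $\mu_0$-measure $p_0$ is therefore at most $(H_0+1)/N\le1/2$. Conditioning on its complement and on the set itself, write $\mu_0=(1-p_0)\mu'+p_0\mu''$. Then
$$(1-p_0)H(\mu'|\nu_0)+p_0H(\mu''|\nu_0)\le H_0+\log2 .$$
By convexity, and (4.2) applied to $\mu''$, it suffices to prove the theorem for $\mu'$. Hence we assume from now on that, for all $t$,
$$f_t\le e^{C_0N},\qquad\sum_z\eta_z\le C_0N\quad\text{a.s.} \tag{4.3}$$
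In particular $h$, $S$ and $\int_0^T\mathcal D(\mu_t)\,dt$ are bounded.

### 4.4 Sumup

Let $v=\log\rho$. Up to a function of time, $F_t=\log(d\nu_t/d\Pi)$ equals $\sum_z(\tau_z\eta_z+\theta_z\zeta_z)$. Here $\tau_z=v+O(\alpha^2)$ and $\theta_z=\alpha u+O(\alpha^3)$ at the point $(t,z/n)$, and these expansions can be differentiated. We have
$$h(t)+S(t)=h(0)-N^{-1}\int_0^t\mathbf E\,(\partial_t+G)F_{t'}\,dt',$$
where
$$N^{-1}\partial_tF_t=\alpha^{-2}\operatorname{Av}_z\big[\partial_t\tau_z(\eta_z-\alpha^2\rho)+\partial_t\theta_z(\zeta_z-\alpha u)\big],$$
$$N^{-1}GF_t=\alpha^{-3}\operatorname{Av}_z\big[n(\tau_{z+1}-\tau_z)(\psi_z+\sigma\psi_z^s)+n(\theta_{z+1}-\theta_z)(\phi_z-\Phi(0,0)+\sigma\phi^s_z)\big].$$
By (4.3), Pinsker's inequality and superadditivity of entropy,
$$\operatorname{Av}_z\mathbf E(\eta_z+|\psi_z|)\lesssim\alpha^2,\qquad\operatorname{Av}_z\big(|\mathbf E\zeta_z|+|\mathbf E\phi_z-\Phi(0,0)|\big)\lesssim\alpha. \tag{4.4}$$
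As $1/n\le\alpha^2$, replacing the coefficients by derivatives of $v$ and $\alpha u$ costs $O(\alpha)$. By (4.1) the symmetric fluxes contribute $O\big((\mathcal D(\mu_t)W/n)^{1/2}\big)$. Thus
$$h(t)+S(t)\le h(0)-\int_0^t\mathcal A-\int_0^t\mathcal B+Cn^{-\varepsilon}, \tag{4.5}$$
with $\mathcal A=\operatorname{Av}_z\,v_x\,\mathbf EX_z$ and
$$\mathcal B=\operatorname{Av}_z\mathbf E\Big[v_t\Big(\frac{\eta_z}{\alpha^2}-\rho\Big)+u_t\Big(\frac{\zeta_z}\alpha-u\Big)+v_x\frac{\hat\eta_z\check\zeta_z}{\alpha^3}\mathbf 1\{A(z)\le M\alpha\}+u_x\frac{\phi_z-\Phi(0,0)}{\alpha^2}\Big].$$

## 5 Cutoff

### 5.1 The obstacle

This paragraph is motivation only. A region of amplitude $A$ has entropy density about $A^2$ but may carry a current $A^3$. No fixed time entropy bound can therefore control $\mathcal A$. On the other hand, a current through $x$ moves mass from one half of an interval around $x$ to the other. It can persist only if it is fed through the ends of the interval. We shall place the ends where the amplitude is of order $\alpha$.

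### 5.2 The cutoff functional

Fix a site $x$ and a sign $\pm$. Let $I_i=[x-i,x+i]$ and $w(z)=\min(1,(z-x-1)_+/W)$. With a large constant $\kappa$, define
$$\mathcal V_i(t,\omega)=\log f_{t,I_i}(\omega)\mp\sum_{z\in I_i}w(z)\eta_z-\kappa\alpha^2|I_i|,$$
$$V_0=0,\qquad V_k=\frac1W\sum_{kW<i\le(k+1)W}\mathcal V_i\quad\Big(1\le k\le\frac n{8W}\Big),\qquad V^*=\max_{k\ge0}V_k .$$
We write $V_k(t)$ for the value along the process. An index $k$ is *nearly optimal* if $V_k\ge V^*-B$. Let $\mathbf b_x(t)$ be the indicator of the event that $V_k(t)\ge-B$ for some $k\ge1$.

### 5.3 Outline of the further steps

**Proposition 1** (Large values). *For all sufficiently large $M$ and all $t\le T$,*
$$\Big|\int_0^t\mathcal A\Big|\le\tfrac12S(t)+C_M\Big(h(0)+\int_0^th^*+n^{-\varepsilon}\Big).$$

**Proposition 2** (Small values). *For all sufficiently large $M$ and all $t\le T$,*
$$|\mathcal B(t)|\le C_M\big(h(t)+n^{-\varepsilon/2}(1+\mathcal D(\mu_t))\big).$$

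Inserted into (4.5), these give $h^*(t)\le C(h(0)+\int_0^th^*+n^{-\varepsilon/2})$. Theorem 1 follows by Grönwall's lemma, with $c=\varepsilon/2$.

## 6 Tools

### 6.1 Fixed time estimates

**Lemma 1.** *Let $p_z$ be the marginal of $\nu_t$ at $z$. Under $\mu_t$, with a suitable constant $C_1$,*
$$\operatorname{Av}_z\sum_{i\le k_0}\mathbf E\operatorname{dist}^2\big(m(\Delta_i^l(z)),p_z\big)\lesssim\alpha^2(h(t)+n^{-\varepsilon}),\tag{6.1}$$
$$\operatorname{Av}_z\mathbf E\Gamma_z^2\lesssim\log n,\qquad\operatorname{Av}_x\mathbf E(\alpha^{-2}\bar\eta_x-C_1)_+\lesssim h(t)+n^{-\varepsilon}.\tag{6.2}$$

### 6.2 Block replacement and entropy flux

In this subsection $q$ is an *arbitrary* law on $\Omega^{[1,k_0l]}$, with expectation $\mathbf E$. All block variables are taken at $z=1$. Put
$$d=\sum_iD_i(q)/i,\qquad\mathcal E=\sigma^2\alpha^{-4}d,$$
$$\mathsf e=n^{-\varepsilon}(\mathbf E\Gamma^4+\mathcal E),\qquad\mathcal Y=\mathbf E\Gamma^{4-\varepsilon}+n^{-\varepsilon/2}\mathcal E .$$
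Our choice of parameters, together with $\Gamma\lesssim n^\beta$, gives
$$\sqrt d\lesssim\alpha^3n^{-10\varepsilon}\sqrt{\mathcal E},\qquad l\sqrt d\lesssim\alpha n^{-7\varepsilon}\sqrt{\mathcal E},\qquad\mathbf EA^4\le\alpha^3\mathsf e,\qquad\mathsf e\log^2n\lesssim\mathcal Y. \tag{6.3}$$

**Lemma 2** (Block replacement). *Let $F(\omega_1,\omega_2)$ be a fixed function with canonical mean $\bar F(\rho,u)$.*

*(a) If $\bar F_u(0,0)=0$, so that $\bar F=c_0+c_1\rho+c_2u^2+O((\rho+u^2)^{3/2})$, then*
$$|\mathbf E(F-c_0-c_1\hat\eta-c_2\hat\zeta\check\zeta)|\lesssim\mathbf EA^3+\alpha^2n^{-\varepsilon}\big(1+\sqrt{\mathcal E\,\mathbf E\Gamma^2}\big).$$

*(b) If $F$ vanishes on pairs of holes and $\bar F_\rho(0,0)=0$, then*
$$|\mathbf E(F-\bar F_{\rho u}(0,0)\hat\eta\check\zeta)|\lesssim\alpha^3\mathsf e.$$

For strictly positive $q$, let $p$ be the law of $\omega_1$ and $\varphi=p/\pi_*$. The following quantity will bound the entropy entering an interval whose right end is the site $1$:
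$$\mathcal F(q)=\mathbf E\Lambda(\omega_1)+\mathbf E\sum_{a',b'}(r+\sigma s)(\omega_1,\omega_2;a',b')\;W\Big[\Big(\frac{\varphi(a')}{\varphi(\omega_1)}\Big)^{1/W}-1\Big].$$

**Lemma 3** (Entropy flux). *For every $\vartheta>0$,*
$$\mathcal F(q)\le C_\vartheta\alpha^3\mathcal Y+\vartheta\sigma WD_1(q),\qquad|\mathbf E\psi_1|+\alpha\mathbf E(\eta_1+\eta_2)\lesssim\alpha^3\mathcal Y .$$

We apply these lemmas to the marginals on $[z,z+k_0l)$ of a law $q$ on the torus, possibly conditioned on other spins. Let $\mathcal E_z$ be the resulting expected value of $\mathcal E$. Then
$$W^{-1}\sum_z\mathcal E_z\lesssim\mathcal D(q)\log n. \tag{6.4}$$

### 6.3 Tame windows

Given a constant $C_2$, call the window $(x,x+W]$ *tame* if
$$|\Delta|\operatorname{dist}^2(m(\Delta),\pi_*)\le C_2BW/i$$
for all $1\le i\le W$ and all segments $\Delta\subset[x+i,\,x+i+2k_0W)$.

**Lemma 4.** *For $M$ large in terms of $C_2$ and any law $q$ on the torus,*
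$$\mathbf E_q\Big[\frac{\mathbf 1\{\text{tame}\}}W\sum_{x<z\le x+W}\Gamma_z^{4-\varepsilon}\mathbf 1\{\Gamma_z>M\}\Big]\lesssim M^{-\varepsilon/2}\frac\sigma{\alpha^3}\sum_{x<z\le x+(2k_0+1)W}D_z(q)+n^{-2}.$$

## 7 Control of the large values: proof of Proposition 1

*Grid times* are the multiples of $n^{-10}$ in $[0,T]$. The reflection $(\omega_z)\mapsto(R\omega_{2x-z})$ preserves the dynamics and $\Pi$. The two *windows of index $k$* are $(x+kW,x+(k+1)W]$ in the configuration and in its reflection. Let $\mathcal G_k$ be the sum of the averages of $\Gamma_z^{4-\varepsilon}\mathbf 1\{\Gamma_z>M\}$ over these two windows.

### 7.1 The functional at a fixed time

**Lemma 5.** *The constants $\kappa$ and $C_2$ can be chosen so that the following hold.*

*(a) $0\le V^*\le2C_0N\mathbf b_x$ and $\operatorname{Av}_x\mathbf E\mathbf b_x(t)\lesssim h(t)+1/N$.*

*(b) With probability at least $1-n^{-70}$, at all grid times and for all $x$ and both signs, the two windows of every nearly optimal index are tame.*

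*Proof.* (a) The first claim follows from (4.3). For arcs with $|I|\ge W$ let
$$Y_I=\log f_{t,I}+\sum_{z\in I}\eta_z-C_3\alpha^2|I|.$$
For large $C_3$, Cauchy–Schwarz gives
$$\mathbf E_{\nu_t}e^{Y_I/2}\le\Big(\mathbf E_\Pi\big[(d\nu_{t,I}/d\Pi_I)^2e^{\sum_I\eta_z}\big]\Big)^{1/2}e^{-C_3\alpha^2|I|/2}\le e^{-B}\le n^{-3}.$$
Let $Z\ge0$ be the maximum of $\sum Y_I$ over families of disjoint such arcs. Since $\nu_t$ is a product measure, $\mathbf E_{\nu_t}e^{Z/2}\le(1+n^{-3})^{n^2}\le e$. Hence $\mathbf E_{\mu_t}Z\le2Nh(t)+2$.

Take $\kappa\ge C_3+2$. If $\mathbf b_x=1$, then $x$ is the centre of an arc with $Y_I\ge\alpha^2|I|$. By Vitali's covering lemma there are at most $3Z/\alpha^2$ such sites. This proves (a).

(b) Let $I\subset I'$ be arcs, $I$ possibly empty, and let $Y$ depend only on the spins in $I'\setminus I$. Then
$$\mathbf E_{\mu_t}\big[e^Yf_{t,I}/f_{t,I'}\big]\le\mathbf E_\Pi\big[e^Yf_{t,I}\big]=\mathbf E_\Pi e^Y .$$
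This is the argument behind Barron's inequality in coding theory [2]. For a segment $\Delta\subset I'\setminus I$, possibly empty, take
$$Y=\tfrac12|\Delta|\operatorname{dist}^2(m(\Delta),\pi_*)+\sum_{I'\setminus I}\eta_z .$$
By Cauchy–Schwarz and the method of types (see (9.2)), $\mathbf E_\Pi e^Y\le n^Ce^{C\alpha^2|I'\setminus I|}$. Markov's inequality and a union bound show that, with the required probability,
$$\log f_{t,I'}-\log f_{t,I}\ge Y-C\alpha^2|I'\setminus I|-C\log n \tag{7.1}$$
for all $I,I',\Delta$ and all grid times.

Take also $\kappa>8(2C_0+1)$. By (4.3), a nearly optimal $k$ is then at most $n/(16W)$. With $k_1=2k_0+2$ we therefore have $V_{k+k_1}-V_k\le B$.

For $k\ge1$ this difference is the average of the $W$ terms $\mathcal V_{i'+k_1W}-\mathcal V_{i'}$. By (7.1) each term is at least $-CB$. Let $z=x+kW+i$ and $\Delta\subset(z,z+2k_0W)$. The $i$ terms with $i'\le kW+i$ are at least $\frac12|\Delta|\operatorname{dist}^2(m(\Delta),\pi_*)-CB$. Hence $|\Delta|\operatorname{dist}^2(m(\Delta),\pi_*)\lesssim BW/i$. For $k=0$ the same bound follows from $V_{k_1}\le B$ and (7.1) with $I$ empty.

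Adding the site $z$ to $\Delta$ changes $|\Delta|^{1/2}\operatorname{dist}(m(\Delta),\pi_*)$ by at most $2$. So the right window is tame. The left one is treated identically. ∎

### 7.2 A pathwise entropy inequality

**Lemma 6.** *Let $0<\vartheta<1$. With probability at least $1-n^{-70}$, for all $x$, $k$, both signs and all grid times $t_1<t_2$,*
$$\pm N\int_{t_1}^{t_2}\bar X_x\le V_k(t_1)-V_k(t_2)+\vartheta\log\frac{f_{t_1}(\omega(t_1))}{f_{t_2}(\omega(t_2))}+N\int_{t_1}^{t_2}U_k+B, \tag{7.2}$$
*where, with $C_\vartheta$ independent of $M$,*
$$U_k=C_\vartheta\Big(\mathcal G_k+(\alpha^{-2}\bar\eta_x-C_1)_++M^4\big(\mathbf 1\{k\ge1\}+n^{-\varepsilon}\big)\Big).$$

*Proof.* There are $O(n^{22})$ inequalities. Suppose that one of them fails with probability at least $n^{-100}$. Let $\mathbf Q$ be the path measure $\mathbf P$ conditioned on this failure, so that $H(\mathbf Q|\mathbf P)\le100\log n$. We show that the $\mathbf Q$-expectation of (7.2) holds with $C\log n$ in place of $B$. Since $B\gg\log n$, this is a contradiction.

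Let $q_t$ be the law of $\omega(t)$ under $\mathbf Q$. Let $g_t$, $g_{t,I}$ be its density and marginal densities relative to $\Pi$. They are Lipschitz in $t$, because $d\mathbf Q/d\mathbf P$ is bounded. For every arc $I$, and for the whole torus,
$$0\le\mathbf E_{q_t}\log g_{t,I}-\mathbf E_{q_t}\log f_{t,I}\le100\log n. \tag{7.3}$$
For $F(t,\omega)$ Lipschitz in $t$, the entropy inequality applied to the exponential martingale gives
$$\mathbf E_{q_{t_2}}F-\mathbf E_{q_{t_1}}F\le100\log n+\int_{t_1}^{t_2}\mathbf E_{q_t}\big(\partial_tF+e^{-F}Ge^F\big)\,dt. \tag{7.4}$$

In using (7.4) we may treat $q_t$ as strictly positive. Indeed, by Jensen's inequality (7.4) also holds for the stationary process, hence for its mixtures with $\mathbf Q$. The inequalities (7.5)–(7.7) below are continuous in $q$, so the weight of the stationary part can be sent to zero.

*Dissipation.* Take $F=\frac12\log g_t$. Then $\mathbf E_{q_t}\partial_tF=0$ and $\mathbf E_{q_t}e^{-F}Ge^F=\mathbf E_\Pi\sqrt{g_t}\,G\sqrt{g_t}\le-N\mathcal D(q_t)$. Hence
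$$2N\int_{t_1}^{t_2}\mathcal D(q_t)\le H(q_{t_1}|\Pi)-H(q_{t_2}|\Pi)+C\log n. \tag{7.5}$$
By (7.3), the logarithmic term in (7.2) thus has expectation at least $2\vartheta N\int\mathcal D(q_t)-C\log n$.

*The case $k=0$.* Lemma 2(b) for $F=\psi$ gives
$$|\mathbf E_{q_t}X_z|\lesssim\mathbf E_{q_t}\Gamma_z^3\mathbf 1\{\Gamma_z>M\}+n^{-\varepsilon}(\mathbf E_{q_t}\Gamma_z^4+\mathcal E_z).$$
By (6.4), $|\mathbf E_{q_t}\bar X_x|\le\mathbf E_{q_t}U_0+\vartheta\mathcal D(q_t)$. This settles the case.

*The case $k\ge1$: information.* Take $F=\frac1{2W}\sum_i\log g_{t,I_i}$, summed over $kW<i\le(k+1)W$. Again $\mathbf E_{q_t}\partial_tF=0$. Suppose that a jump multiplies $g_{t,I_i}$ by $\mathsf r_i$. Its bond crosses the boundary of at most one of the arcs, say $I_{i_0}$. By the weighted arithmetic–geometric mean inequality,
$$\prod_i\mathsf r_i^{1/(2W)}-1\le\frac1{2W}\Big(\sum_{i:\ \text{bond}\subset I_i}(\mathsf r_i-1)+W\big(\mathsf r_{i_0}^{1/W}-1\big)\Big).$$
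Multiply by the rates of $L+\sigma K$, take the expectation, and collect the terms belonging to $I=I_i$. By (2.1) the inner bonds give
$$\sum_{(z,z+1)\subset I}\mathbf E_\Pi(L_z+\sigma K_z)g_{t,I}=\mathbf E_{q_t}\big(\Lambda(\omega_{x+i})-\Lambda(\omega_{x-i})\big).$$
The first term on the right and the right boundary bond together give exactly the expectation of $\mathcal F$. Here $\mathcal F$ is evaluated at the law on $[x+i,x+i+k_0l)$ conditioned on the spins in $I\setminus\{x+i\}$. The remaining terms give the same expression for the reflected law. Lemma 3, applied with $\vartheta/4$, and (6.4) now yield
$$\Big[\frac1W\sum_i\mathbf E_{q_t}\log g_{t,I_i}\Big]_{t_1}^{t_2}\le N\int_{t_1}^{t_2}\Big(\tfrac12\mathbf E_{q_t}U_k+\vartheta\mathcal D(q_t)\Big)+C\log n. \tag{7.6}$$

*The case $k\ge1$: mass.* The mass term of $V_k$ is $F=\mp\sum_z\chi(z)\eta_z$. The increment $\chi(z+1)-\chi(z)$ equals $1/W$ on $(x,x+W]$, equals $-1/W$ on the right window of index $k$, and vanishes elsewhere. Use $e^y-1\le y+y^2$ for $|y|\le1$ in (7.4).

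By (4.1), the symmetric fluxes and the quadratic terms contribute at most
$$N\big(\tfrac\vartheta2\mathcal D(q_t)+C_\vartheta\alpha^{-2}\mathbf E_{q_t}(\bar\eta_x+\bar\eta_{x+kW})\big)$$
to the integrand. On the right window, the means of $\psi$ and $\eta$ are bounded by Lemma 3 and (6.4). On $(x,x+W]$ the average of $\alpha^{-3}\psi_z$ is $\bar X_x+O(M^3)$. Therefore
$$\big[\mathbf E_{q_t}F\big]_{t_1}^{t_2}\pm N\int_{t_1}^{t_2}\mathbf E_{q_t}\bar X_x\le N\int_{t_1}^{t_2}\Big(\tfrac12\mathbf E_{q_t}U_k+\vartheta\mathcal D(q_t)\Big)+C\log n. \tag{7.7}$$
Adding (7.6) and (7.7), and using (7.3) and (7.5), we reach the contradiction. ∎

### 7.3 Choice of the interval

Work on the events of Lemmas 5(b) and 6, and fix grid times $t_1<t_2$. We cut $[t_1,t_2]$ into pieces, going *backwards* in time. Choose an optimal index at $t_2$. Keep it until the first earlier grid time at which it is not nearly optimal, or until $t_1$. There choose an optimal index again, and continue. This choice anticipates the future, which is allowed because (7.2) holds simultaneously for all indices and grid times.

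On each piece $[t',t'']$ except the earliest,
$$V_k(t')-V_k(t'')+B\le V^*(t')-V^*(t'').$$
So the gain at each change of index pays for the error $B$ in (7.2). On the earliest piece the same inequality holds without the $B$. The sum over the pieces telescopes.

Let $t^+$ be the first grid time not before $t$. The index used at time $t\in(t',t'']$ is nearly optimal at $t^+$. If the grid cell of $t$ contains no jump, Lemma 5(b) gives $U_k\le\mathcal U_x(t)$, where
$$\mathcal U_x(t)=C_\vartheta\Big(\sum_k\mathcal G_k\mathbf 1\{\text{both windows of index $k$ are tame}\}+(\alpha^{-2}\bar\eta_x-C_1)_++M^4(\mathbf b_x(t^+)+n^{-\varepsilon})\Big).$$
Apply Lemma 4 to $\mu_t$ and to its reflection. Each bond is counted a bounded number of times. With (6.2) and Lemma 5(a), for $M$ large in terms of $\vartheta$,
$$\operatorname{Av}_x\mathbf E\,\mathcal U_x(t)\le\vartheta\mathcal D(\mu_t)+C_{\vartheta,M}\big(h^*(t^+)+n^{-\varepsilon}\big). \tag{7.8}$$

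The total jump rate is $O(n^3)$, so the cells containing a jump have expected total length $O(n^{-7})$. On them $U_k\le C_{\vartheta,M}n^2$. The exceptional events of Lemmas 5 and 6 are also negligible, since all variables in the telescoped inequality have $L^2$-norm at most $C_{\vartheta,M}n^4$. Taking expectations, we find that
$$\Xi(t)=\pm\int_0^t\mathbf E\bar X_x+N^{-1}\mathbf EV^*(t)-\vartheta S(t)-\int_0^t\mathbf E\,\mathcal U_x$$
satisfies
$$\Xi(t_2)-\Xi(t_1)\le2B/N\le n^{-\varepsilon}\qquad\text{for all grid times }t_1<t_2. \tag{7.9}$$

### 7.4 Sumup

Since $|X_z|\lesssim n^2$, it is enough to consider grid times $t$, and test functions may be frozen on grid cells. A nonnegative step function $g$ is a positive combination of indicators of intervals, with total weight at most $\max g$ plus its total variation. So (7.9) gives $\int_0^tg\,d\Xi\lesssim\|g\|_{C^1}n^{-\varepsilon}$ for smooth $g\ge0$, frozen in this way.

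Sum the term containing $V^*$ by parts and drop the boundary term at $t$, which has the favourable sign. By Lemma 5(a),
$$\pm\int_0^tg\,\mathbf E\bar X_x\lesssim\|g\|_{C^1}\Big(\vartheta S(t)+\mathbf E\mathbf b_x(0)+\int_0^t\mathbf E\,\mathcal U_x+n^{-\varepsilon}\Big).$$
A general $g$ is a difference of two nonnegative functions, and both signs are available. Averaging over $x$ and using (7.8), we obtain for any smooth $g(t,y)$
$$\Big|\int_0^t\operatorname{Av}_x\,g(t',\tfrac xn)\mathbf E\bar X_x\,dt'\Big|\le\|g\|_{C^1}\Big(C\vartheta S(t)+C_{\vartheta,M}\Big(h(0)+\int_0^th^*+n^{-\varepsilon}\Big)\Big). \tag{7.10}$$

It remains to undo the window average. Let $Pg(y)=W^{-1}\sum_{i=1}^Wg(y-i/n)$, so that $\operatorname{Av}_xg\bar X_x=\operatorname{Av}_z(Pg)X_z$. Choose a fixed integer $i_1$ with $(W/n)^{i_1}\le n^{-3}$ and take $g=\sum_{0\le i<i_1}(1-P)^iv_x$. Then $\|g\|_{C^1}\lesssim1$ and
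$$Pg=v_x-(1-P)^{i_1}v_x=v_x+O(n^{-3}).$$
Choosing $\vartheta$ small in (7.10) proves Proposition 1. ∎

## 8 Control of the small values: proof of Proposition 2

Put $\rho'=\alpha^{-2}\hat\eta_z$, $u'=\alpha^{-1}\hat\zeta_z$ and $u''=\alpha^{-1}\check\zeta_z$. By Lemma 2(a), (6.2) and (6.4), we may replace $\alpha^{-2}(\phi_z-\Phi(0,0))$ in $\mathcal B$ by $\rho'+\gamma u'u''$. The error is at most
$$C\alpha^{-2}\operatorname{Av}_z\mathbf EA^2\mathbf 1\{A>M\alpha\}+C_Mn^{-\varepsilon/2}(1+\mathcal D(\mu_t)).$$
In the linear terms, single spins may be replaced by block averages at a cost $O(l/n)$, by (4.4).

By (1.1), $v_t=-uv_x-u_x$ and $u_t=-\rho v_x-2\gamma uu_x$. The summand in $\mathcal B$ then becomes
$$\partial_x\big(\rho u+\tfrac\gamma3u^3\big)+v_x\Big[(\rho'-\rho)(u''-u)-\rho'u''\mathbf 1\{A>M\alpha\}\Big]+\gamma u_x(u'-u)(u''-u).$$
The first term averages to $O(1/n)$.

Let $\Theta_z=\alpha^{-1}\max_{i\le k_0}\operatorname{dist}(m(\Delta_i^l(z)),p_z)$. Always $|u'-u|+|u''-u|\lesssim\Theta_z$. On $\{A\le M\alpha\}$ we also have $|\rho'-\rho|\le C_M\Theta_z$. On $\{A>M\alpha\}$ the products $\rho'u''$ cancel, so the square bracket is $O(A^2/\alpha^2)$. On this event $A\le2\alpha\Theta_z$ if $M$ is large. All remaining terms are therefore bounded by $C_M\Theta_z^2$, and (6.1) completes the proof. ∎

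## 9 Proofs of the tools

### 9.1 Proof of Lemma 1

Let $\nu$ be a product measure and let $Y_z$ depend on the spins in $[z,z+j)$. These arcs split into at most $2j$ families of disjoint arcs. The entropy inequality gives
$$\operatorname{Av}_z\mathbf E_\mu Y_z\le\frac{2j}nH(\mu|\nu)+\max_z\log\mathbf E_\nu e^{Y_z}. \tag{9.1}$$
For $j$ independent spins of law $p$, an empirical distribution $m$ has probability at most $e^{-jH(m|p)}$. Hence
$$\mathbf E\exp\big(j\operatorname{dist}^2(m,p)\big)\le(j+1)^{|\Omega|}. \tag{9.2}$$

For (6.1) take $\nu=\nu_t$ and $Y_z=\frac l2\operatorname{dist}^2(m(\Delta_i^l(z)),p_z)$. The marginals in this block are at $\chi^2$-distance $O(\alpha^2l^2/n^2)$ from $p_z$. By Cauchy–Schwarz and (9.2), $\log\mathbf E_\nu e^{Y_z}\lesssim\log n+\alpha^2l^3/n^2$. Dividing (9.1) by $l$ gives (6.1).

Next take $\nu=\Pi$ and $Y_{z,i}=(j\operatorname{dist}^2(m(\Delta^j_i(z)),\pi_*)-C\log n)_+$, with $C$ so large that $\mathbf E_\Pi e^{Y_{z,i}}\le1+n^{-2}$. Then $\operatorname{Av}_z\mathbf EY_{z,i}/j\lesssim\alpha^2$. For large $C_*$, each $A_j$ entering $\Gamma_z$ satisfies $A_j^2\lesssim\alpha^2+\sum_iY_{z,i}/j$. Summing over the $O(\log n)$ scales gives the first bound in (6.2).

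For the second take $\nu=\nu_t$ and $Y_x=(W\bar\eta_x-C_1B)_+$. For large $C_1$ we have $\mathbf E_\nu e^{Y_x}\le2$. Divide (9.1) by $B$. ∎

### 9.2 Proof of Lemma 2

By (D1) and the triangle inequality, the laws of any two spins in $[1,k_0j]$ are within Hellinger distance $Cj\sqrt d$. In particular, for $i\le k_0l$,
$$\mathbf E\eta_i\lesssim\mathbf E\hat\eta+l^2d\lesssim\alpha^2\mathbf E\Gamma^2+l^2d,\qquad\mathbf E\hat\eta\lesssim\mathbf E\eta_1+l^2d. \tag{9.3}$$

#### 9.2.1 Case (i): reduction to monomials

Regard $x_a=m(a)-\pi^0(a)$ as variables, of weight $1$ for holes and weight $2$ for particle states. Let $O_w$ denote a polynomial whose monomials have weight at least $w$. We write $O'_w$ if each monomial also contains a particle variable. The identities below hold for all canonical $m$.

We have $\rho=\sum\eta(a)x_a$ and $u=\sum\zeta(a)x_a$. The numbers $y_a=m(a)/\pi(a)$ satisfy $\prod y_{a_i}=\prod y_{a'_i}$ whenever the two strings lie in one fiber.

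Fix holes $a_0,a_1$ with different values of $\zeta$. For any hole $a$ there are integers $k\ge1$ and $k'$ with $k(\zeta(a)-\zeta(a_0))=k'(\zeta(a_1)-\zeta(a_0))$. Thus $(y_a/y_{a_0})^k=(y_{a_1}/y_{a_0})^{k'}$. Clearing denominators and expanding gives $x_a/\pi^0(a)=\ell_0+\ell_1\zeta(a)+O_2$, with linear forms $\ell_0,\ell_1$ independent of $a$. From $\sum x_a=0$ and the formula for $u$ we get $\ell_0=O_2$ and $\ell_1=u+O_2$. So
$$x_a=\pi^0(a)\zeta(a)u+O_2\qquad\text{for holes }a. \tag{9.4}$$

Fix $b_1$ with $\eta(b_1)=1$ and let $b$ be a particle state. By (J), $y_b$ times a product of $y$'s of holes equals $y_{b_1}^{\eta(b)}$ times another such product, both sides having the same degree. Expanding gives $y_b=y_{b_1}+O_3'$ if $\eta(b)=1$, and $y_b=O'_3$ if $\eta(b)\ge2$. By the formula for $\rho$,
$$x_b=\pi^1(b)\rho+O_3'\qquad\text{for particle states }b. \tag{9.5}$$

Substitute (9.4) and (9.5) repeatedly into $\bar F=\sum F(a,b)m(a)m(b)$. Near the origin a monomial of weight $w$ is $O((\rho+u^2)^{w/2})$, so the leading coefficients obtained are Taylor coefficients. Under the hypotheses of (a) and (b), respectively, we get
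$$\bar F=c_0+c_1\rho+c_2u^2+O_3,\qquad\bar F=\bar F_{\rho u}(0,0)\rho u+O'_4 .$$
By linearity the degrees are bounded independently of $F$. Let $k_0$ be twice such a bound.

The monomial $x_{a_1}\cdots x_{a_k}$ is the canonical mean of $\prod_{i\le k}(\mathbf 1_{a_i}(\omega_i)-\pi^0(a_i))$. By (D2), $F$ may be replaced by the corresponding combination of these products at a cost $O(\sqrt d)$. This is admissible by (6.3).

#### 9.2.2 Case (i): doubling the blocks

For a monomial of weight $w\ge2$ put
$$F_j=\prod_{i\le k}\big(m(\Delta_i^j)(a_i)-\pi^0(a_i)\big).$$
Then $F_1$ is the product above, and $|F_l|\lesssim A^w$. At $j=l$ the leading terms $\rho$, $u^2$, $\rho u$ become $\hat\eta$, $\hat\zeta\check\zeta$, $\hat\eta\check\zeta$. It remains to estimate $\mathbf E(F_1-F_l)$.

Pass from $F_j$ to $F_{2j}$ one factor at a time, starting with the last. When factor $i$ is changed, the product $F'$ of the others does not depend on the spins in $\Delta=((i-1)j,2ij]$. With $a=a_i$, the change of that factor is a combination of the differences $\mathbf 1_a(\omega_z)-\mathbf 1_a(\omega_{z+1})$ inside $\Delta$, with coefficients bounded by $1$. Each difference is odd under the exchange of the two spins. By (D1) and Cauchy–Schwarz, the expectation changes by at most
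$$C\sum_z\Big(D_z(q)\,\mathbf EF'^2\big(\mathbf 1_a(\omega_z)+\mathbf 1_a(\omega_{z+1})\big)\Big)^{1/2}\lesssim\Big(jd\;\mathbf E\big[jF'^2m(\Delta)(a)\big]\Big)^{1/2}.$$

Since $w\ge2$, we have $jF'^2m(\Delta)(a)\lesssim jA_j^2\lesssim l\alpha^2\Gamma^2$. Summing over $j$,
$$|\mathbf E(F_1-F_l)|\lesssim\alpha l\sqrt{d\,\mathbf E\Gamma^2}.$$
With (6.3) this proves (a).

In (b) each monomial has at least two factors, one of them a particle variable. Let $\varrho_j$ be the average of $\eta$ over $[1,k_0j]$. Distinguishing whether $A_j$ enters $\Gamma$ or not, we get
$$jF'^2m(\Delta)(a)\lesssim j\varrho_jA_j^2\lesssim\varrho_j\log n+l\alpha^4\Gamma^4 .$$
By (9.3) and (6.3),
$$|\mathbf E(F_1-F_l)|\lesssim\alpha^2l\sqrt{d\,\mathbf E\Gamma^4}+l^{3/2}d\sqrt{\log n}\lesssim\alpha^3\mathsf e .$$
This proves (b).

#### 9.2.3 Case (ii)

Take $k_0=2$. By (I′), $q$ is within total variation $Cl^{3/2}\sqrt d\lesssim\alpha^3n^{-\varepsilon}\sqrt{\mathcal E}$ of a mixture of microcanonical measures on $[1,2l]$. So it suffices to treat one such measure, with means $(\rho,u)$ say.

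Let $m^*$ minimize $H(\cdot|\pi)$ among probability vectors with these means. Near the origin $m^*=\pi_{\rho,u}$. The fiber contains an empirical distribution within $O(1/l)$ of $m^*$, by the usual rounding argument of integer programming [10]. Indeed, let $m'$ be any empirical distribution in the fiber. The vector $2l(m^*-m')$ annihilates $1,\eta,\zeta$. It is a nonnegative combination of at most $|\Omega|$ primitive integer vectors of minimal support in this kernel, each agreeing with it in sign. Round the coefficients down and add the result to $2lm'$.

By the method of types and strong convexity, an empirical distribution $m$ now has microcanonical probability at most
$$n^Ce^{-2l(H(m|\pi)-H(m^*|\pi))}\le n^Ce^{-cl|m-m^*|^2}.$$
Hence $\mathbf E|m-m^*|\lesssim\sqrt{\log n/l}\lesssim\alpha^3n^{-\varepsilon}$. By exchangeability the same bound holds for the empirical distributions of the two halves, and for $|\mathbf EF-\mathbf E_{m^*\otimes m^*}F|$.

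The Taylor remainders in (a) and (b) are $O((\rho+u^2)^{3/2})$ and $O((\rho+u^2)^2)$. Away from the origin this is trivially true. Up to $O(\alpha^3n^{-\varepsilon})$ they are bounded by $C\mathbf EA^3$ and $C\mathbf EA^4$. This proves both claims. ∎

### 9.3 Proof of Lemma 3

Let $\lambda=\log\max(\varphi,n^{-10})$, so that $|\lambda|\lesssim\log n$. Let $\Theta=1+\operatorname{dist}(p,\pi_*)/\alpha$ and $y=\mathbf E\hat\eta A$.

*Step 1: preliminary bounds.* By convexity and the first sentence of Section 9.2, for every $j\le l$,
$$\alpha\Theta\lesssim(\mathbf EA_j^2)^{1/2}+j\sqrt d\lesssim\alpha(\mathbf E\Gamma^2)^{1/2}+\sqrt{\log n/j}+j\sqrt d .$$
Always $d\le C\log n$. Take the largest $j\le l$ with $j^3d\le C\log n$. With (6.3) this gives $\Theta\lesssim(\mathbf E\Gamma^2)^{1/2}+(n^{-\varepsilon}\mathcal E)^{1/6}$. Hence
$$\Theta^{7/2}\lesssim\mathcal Y,\qquad\alpha\Theta^4\le n^{-\varepsilon}\Theta^4\lesssim\mathsf e. \tag{9.6}$$
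Lemma 2(b) gives $|\mathbf E\psi_1|\lesssim y+\alpha^3\mathsf e$. Together with (9.3) this proves the second claim of the lemma.

Since $\Lambda$ is odd, its canonical mean vanishes at $u=0$. So Lemma 2(b) also gives
$$|\mathbf E\mathbf 1_a(\omega_1)\Lambda(\omega_2)|+|p(a)-\pi^1(a)\mathbf E\eta_1|\lesssim y+\alpha^3\mathsf e\qquad\text{if }\eta(a)=1, \tag{9.7}$$
$$p(a)\lesssim\alpha^3\mathsf e\qquad\text{if }\eta(a)\ge2. \tag{9.8}$$

*Step 2: linearization.* We claim that
$$Z:=\sum_a\lambda(a)^2\big(p(a)+D_1(q)\big)\lesssim\alpha^2\mathcal Y. \tag{9.9}$$
Fix a small constant $c>0$. For holes, $|\lambda(a)|\lesssim\alpha\Theta$ if $\alpha\Theta\le c$, and otherwise $\lambda(a)^2\lesssim\alpha^4\Theta^4\log^2n$. For $\eta(a)=1$ we have $\pi_*(a)\asymp\alpha^2$ and $\varphi(a)\lesssim\Theta^2$, so $p(a)\lambda(a)^2\lesssim\alpha^2\Theta^3$. Now (9.6), (9.8) and (6.3) give (9.9).

In $\mathcal F$, replacing $\varphi(a')$ by $e^{\lambda(a')}$ can only increase the value. Replacing $\varphi(\omega_1)$ by $e^{\lambda(\omega_1)}$ costs $O(\sigma Wn^{-5})=O(\alpha^3)$, because $p(a)\varphi(a)^{-1/W}\le n^{-5}$ when $\varphi(a)<n^{-10}$.

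Next use $W(e^{\xi/W}-1)\le\xi+\xi^2/W$, valid for $|\xi|\le W$. By (D1), the quadratic terms are $O(\sigma Z/W)=O(\alpha^3\mathcal Y)$. By (D3) and (D1), the linear term with the rates $s$ is at most
$$C\sigma\sqrt{D_1(q)Z}\le\vartheta\sigma WD_1(q)+C_\vartheta\alpha^3\mathcal Y .$$
By (2.2) and (D2), the linear term with the rates $r$ is $\mathbf E(\Lambda(\omega_2)-\Lambda(\omega_1))\lambda(\omega_1)+O(\sqrt d\log n)$.

Put $\mathsf h(\xi)=\xi\log\xi-\xi+1$. Since $\sum\pi_*(a)\Lambda(a)=0$, it remains to prove $\sum_aT_a\lesssim\alpha^3\mathcal Y$, where
$$T_a=\lambda(a)\,\mathbf E\mathbf 1_a(\omega_1)\Lambda(\omega_2)-\Lambda(a)\pi_*(a)\mathsf h(\varphi(a)).$$
For $\eta(a)\ge2$ we have $|T_a|\lesssim p(a)\log n+\alpha^4$, and (9.8) suffices.

*Step 3: holes.* If $\alpha\Theta>c$, then $|T_a|\lesssim\alpha^4\Theta^4\log n\lesssim\alpha^3\mathcal Y$. Otherwise $\xi_a=\varphi(a)-1=O(\alpha\Theta)$. Since $\Lambda$ is odd, the sum of $T_a$ over the holes equals, up to $O(\alpha^3\Theta^3)$,
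$$\mathbf E\Lambda(\omega_2)\sum\pi^0(a)\lambda(a)+\sum\lambda(a)\,\mathbf E(\mathbf 1_a(\omega_1)-\pi^0(a))\Lambda(\omega_2)-\frac14\sum\Lambda(a)\pi_*(a)(\xi_a-\xi_{Ra})(\xi_a+\xi_{Ra}).$$
Both $p$ and $\pi_*$ give mass $O(\alpha^2\Theta^2)$ to the particle states. Hence $\sum\pi^0(a)\lambda(a)=O(\alpha^2\Theta^2)$. Also $\mathbf E\Lambda(\omega_2)=O(\alpha\Theta+\sqrt d)$. So the first term is $O(\alpha^3\mathcal Y)$.

Apply Lemma 2(a) to $(\mathbf 1_a(\omega_1)-\pi^0(a))\Lambda(\omega_2)$ and to $\mathbf 1_a(\omega_1)+\mathbf 1_{Ra}(\omega_1)$. The other two terms are then bounded by a constant times
$$\alpha^3\Theta\big(\mathbf E\Gamma^2+n^{-\varepsilon}\sqrt{\mathcal E\,\mathbf E\Gamma^2}\big)\lesssim\alpha^3\big(\Theta^3+\mathbf E\Gamma^3+n^{-\varepsilon}(\mathcal E+\Theta^4+\mathbf E\Gamma^4)\big)\lesssim\alpha^3\mathcal Y .$$

*Step 4: states with $\eta=1$.* Let $a$ maximize $|\lambda|$ among these states. Pair each state $b$ with $Rb$, and use $\mathsf h'=\log$ and (9.7). The sum of the $T_b$ is then at most $C|\lambda(a)|(y+\alpha^3\mathsf e)+Cn^{-9}$. So we need only
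$$|\lambda(a)|\,y\lesssim\alpha^3\mathcal Y. \tag{9.10}$$
Cauchy–Schwarz gives $y\lesssim(\mathbf E\hat\eta\,\mathbf EA^4)^{1/2}$. Inserting this into (9.3) and (9.7) yields $\mathbf E\hat\eta\lesssim p(a)+\alpha^3\mathsf e+l^2d$.

If $p(a)\le\alpha^3\mathsf e+l^2d$, then $y\lesssim\alpha^3\mathsf e+l(d\,\mathbf EA^4)^{1/2}\lesssim\alpha^3\mathsf e$, and (9.10) follows from (6.3).

Otherwise $\mathbf E\hat\eta\lesssim p(a)$. Hölder's inequality gives
$$y\lesssim p(a)^{1/3}(\mathbf EA^{7/2})^{2/3}\lesssim\alpha^3\varphi(a)^{1/3}\mathcal Y^{2/3}.$$
Since $\varphi(a)^{1/3}|\lambda(a)|\lesssim\Theta^{7/6}\lesssim\mathcal Y^{1/3}$, we again get (9.10). ∎

### 9.4 Proof of Lemma 4

We use the logarithmic Sobolev inequality for simple exclusion [19] (see also [7]). It states that there is an absolute constant $C$ with the following property. If $q$ is a law on $\{0,1\}^j$ with a fixed number of ones, and $\bar q$ is the uniform law with that number, then
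$$H(q|\bar q)\le Cj^2\sum_{z<j}\operatorname{dist}^2(q,q^z).$$

Fix $z=x+i$, and let $D$ be the sum of Dirichlet forms in the statement of the lemma. For $j<2W$ let $m_j=m([z,z+k_0j))$ and
$$Y_j=\max_{i'\le k_0}\operatorname{dist}\big(m(\Delta_{i'}^j(z)),m_j\big),\qquad Z_j=\big(Y_j-C'\sqrt{\log n/j}\big)_+ .$$
We claim that, for large $C'$,
$$\mathbf E_qZ_j^2\lesssim jD+n^{-20}. \tag{9.11}$$

Fix $a\in\Omega$ and $i'$, and project onto the indicators $\mathbf 1_a$ on $[z,z+k_0j)$. By the cited inequality and (D1), the projected law has entropy $O(j^2D)$ relative to its symmetrization. Put $\xi=\big(\sqrt{m(\Delta^j_{i'}(z))(a)}-\sqrt{m_j(a)}\big)^2$.

A uniform law is the Bernoulli product measure of the same density, conditioned on an event of probability at least $1/(k_0j+1)$. By (9.2), $e^{j\xi}$ has mean at most $n^3$ under it. For large $C$ the mean of $\exp(j\xi-C\log n)_+$ is thus at most $1+n^{-20}$. The entropy inequality gives $\mathbf E_q(\xi-C\log n/j)_+\lesssim jD+n^{-20}$. Summing over $a$ and $i'$ proves (9.11).

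The block $\Delta_1^{2j}$ is the union of $\Delta_1^j$ and $\Delta_2^j$, so convexity gives $\operatorname{dist}(m_j,m_{2j})\le Y_j+Y_{2j}$. For powers of two $j\le J<2W$ we obtain
$$A_j(z)\le\alpha+\operatorname{dist}\big(m(\Delta_2^J(z)),\pi_*\big)+2\sum_{j'\le J}Z_{j'}+7C'\sqrt{\log n/j}. \tag{9.12}$$
Take $C_*\ge14C'$. If $A_j$ enters $\Gamma_z$, the last term is then at most $A_j/2$.

Let the window be tame and let $M\le y\lesssim1/\alpha$. Let $J$ be the least power of two which is not smaller than $\min(W,\,64C_2W^2/(iy^2))$. There are two cases.

- If $J<W$, tameness shows that every segment of length at least $J$ in $[z,z+2k_0W)$ has empirical distribution within $\alpha y/8$ of $\pi_*$.
- If $J\ge W$, then $J>l$, and tameness with $i=W$ gives $\operatorname{dist}(m(\Delta_2^J(z)),\pi_*)\le\sqrt{C_2}\,\alpha\le\alpha y/8$.

In both cases $\Gamma_z>y$ can only be caused by a scale $j\le J$. Then (9.12) forces $\sum_{j'\le J}Z_{j'}\ge\alpha y/8$. By (9.11) and the inequalities of Minkowski and Chebyshev,
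$$q(\text{tame},\ \Gamma_z>y)\lesssim\frac{JD+n^{-19}}{\alpha^2y^2}.$$
The average of $J$ over $1\le i\le W$ is $O(Wy^{-2}\log y)$, and $W\alpha^{-2}\lesssim\sigma\alpha^{-3}$. Therefore
$$\frac1W\sum_{x<z\le x+W}q(\text{tame},\ \Gamma_z>y)\lesssim\sigma\alpha^{-3}D\,\frac{\log y}{y^4}+n^{-18}.$$
Integrating against $y^{3-\varepsilon}dy$ over $M\le y\lesssim1/\alpha$, and adding the boundary term at $y=M$, proves the lemma. This completes the proof of Theorem 1. ∎
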